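\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[top=1.2in,bottom=0.9in,left=0.9in,right=0.9in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\imm}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
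\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\step}[2]{\par\medskip{\bf Step #1:} {\em #2}\\}

\title[Solitons on deformations of Bismut flat manifolds]{Pluriclosed metrics, solitons and Bismut Hermitian--Einstein metrics on deformations of Bismut flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which deformations of a compact simply-connected Bismut flat manifold carry pluriclosed metrics, steady solitons, or Bismut Hermitian--Einstein metrics. The criteria are algebraic, and hold on a family of complex structures that contains all small deformations as well as large ones. The solitons are explicit, and unique in their Aeppli class up to biholomorphism. In particular, every even-dimensional compact simply-connected Lie group, $SU(3)$ for instance, carries Bismut Hermitian--Einstein metrics that are not Bismut flat.
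\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric $g$ with fundamental form $\omega$ is {\em pluriclosed} when the torsion $H=-d^c\omega$ of its Bismut connection is closed. The pluriclosed flow singles out two kinds of canonical metrics among these. A pluriclosed metric is a (steady) {\em soliton} if, for some function $f$,
\begin{equation}\label{eq:sol}
\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\nabla f}H=0,
\end{equation}
and it is {\em Bismut Hermitian--Einstein} (BHE) if its Bismut Ricci form vanishes. Compact BHE manifolds are solitons \cite[Proposition 2.6]{GJS}. The basic non-K\"ahler examples are the {\em Bismut flat} ones. In the compact simply-connected case these are Lie groups with a bi-invariant metric and a compatible left-invariant complex structure \cite{WYZ}.

Barbaro \cite{Bar} recently showed that each such group has a family of small deformations which remain pluriclosed, and a dense set of which are not left-invariant. He asked whether in higher dimensions these deformations carry BHE metrics, solitons, or neither. In complex dimension two there are solitons on Hopf surfaces \cite{Str,SU,ZZ}. In dimension three, non-flat compact BHE manifolds were found in \cite{ALL,ALLR} through the reduction of \cite{ABLS} (see also \cite{BCFM}). Moreover, Podest\`a and Raffero \cite{PR} obtained a curve of them issuing from a Bismut flat structure on $S^3\times S^3$. In higher dimensions we know of no earlier non-flat, non-K\"ahler compact BHE examples other than those coming from products.

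Here we settle the three existence problems, together with uniqueness of solitons, on every small deformation and on a global family of complex structures. Let $G$ be a compact simply-connected Lie group of dimension $2n>0$ and rank $r$. Fix a maximal torus $T$ with Weyl group $W$, and a triangular decomposition $\fg_\C=\ft_\C\oplus\fn\oplus\overline\fn$. Let $\pr$ be the projection onto $\ft_\C$. For $\xi,\eta\in\fg_\C$, let $a(\xi,\eta)$ be the complex vector field $x\mapsto x\eta-\xi x$ on $G$.

Choose a linear complex structure on $\ft$, that is, a splitting $\ft_\C=\fl_0\oplus\overline{\fl_0}$. Choose also a real linear map $S:\ft\to\fg$, extended $\C$-linearly, such that $S(\fl_0)$ is abelian and
\begin{equation}\label{eq:adm}
\det\big(1-\pr\Ad_xS:\ft\to\ft\big)\neq0\qquad\text{for all }x\in G.
\end{equation}
We then call $\fl=\{(S\eta,\eta):\eta\in\fl_0\}$ {\em admissible}. The fields $a(\fl)$ and $a(0,\fn)$ span the $(0,1)$-bundle of a complex structure on $G$, and we denote the resulting manifold by $X_\fl$. These manifolds go back to \cite{LMN,IK}. The case $S=0$ gives the left-invariant (Samelson) structures.

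After a left translation we may assume $S(\fl_0)\subset\ft_\C\oplus\fn$, and we set $S_0=\pr S\in\End(\ft)$. We call $\fl$ {\em semisimple} if $S(\fl_0)$ consists of semisimple elements. In that case, replacing $S$ by $S_0$ does not change $X_\fl$ up to biholomorphism. A bi-invariant metric $b$ is {\em adapted} to $\fl$ if
$$b-S_0^*b\quad\text{is a positive definite Hermitian form on }(\ft,\fl_0).$$
Finally, $H_b$ is the Cartan $3$-form of $b$, and $\zeta_b\in\ft$ is the $b$-dual of the sum of the positive roots.

\begin{thmint}\label{th:A}
Let $\fl$ be admissible.
\begin{itemize}
\item[i.] The relation $[H]=[H_b]\in H^3(G,\R)$ is a bijection between the Aeppli classes of pluriclosed metrics on $X_\fl$ and the bi-invariant metrics $b$ adapted to $\fl$. In particular, $X_\fl$ admits a pluriclosed metric if and only if an adapted metric exists.
\item[ii.] If $\fl$ is not semisimple, then $X_\fl$ admits no soliton. If $\fl$ is semisimple, each of these classes contains a soliton, unique up to biholomorphisms. When $S=S_0$ it is given, for $v\in\fg\cong T_xG$ (by left translation) and with norms taken in $b$, by
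\begin{equation}\label{eq:metric}
\begin{gathered}
g(v,v)=|\tau|^2-|S\tau|^2+\big|(1-\pr)(v+\Ad_x^{-1}S\tau)\big|^2,\qquad \tau=(1-\pr\Ad_x^{-1}S)^{-1}\pr v,\\
f(x)=-\log\det(1-\pr\Ad_x^{-1}S).
\end{gathered}
\end{equation}
\item[iii.] The class of $b$ contains a BHE metric if and only if $\fl$ is semisimple and $S_0\zeta_b=0$. It contains a Bismut flat metric if and only if $S=0$.
\end{itemize}
\end{thmint}

The deformations in \cite{Bar} have $S=S_0$ small and preserving the simple factors. Thus all of them carry solitons, and (iii) says which of them carry BHE metrics. Around a Bismut flat structure we obtain the following.

\begin{thmint}\label{th:B}
Let $(G,J,g)$ be a compact simply-connected Bismut flat manifold, of rank $r>0$.
\begin{itemize}
\item[i.] Theorem \ref{th:A} applies to every complex structure sufficiently close to $J$.
\item[ii.] There is a smooth family of solitons $(J_S,g_S)$, with $(J_0,g_0)=(J,g)$, parametrized by all $S\in\End(\ft)$ of operator norm less than $1$. For every $S\ne0$, the structure $J_S$ is not biholomorphic to a left-invariant one and $g_S$ is not Bismut flat. The metric $g_S$ is BHE exactly on the $r(r-1)$-dimensional subfamily $S\zeta_g=0$.
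\item[iii.] If $g$ is, up to scale, the only bi-invariant metric compatible with $J$ (for example if $G$ is simple), then $(G,J_S)$ is not a product of complex manifolds for small $S$.
\end{itemize}
In particular, in every complex dimension $n\geq3$ there are compact simply-connected non-K\"ahler BHE manifolds which are neither Bismut flat nor products.
\end{thmint}

The strategy is to work in the Courant algebroid of $H_b$, which is trivialized by the quadratic Lie algebra $\fg\oplus\fg$ \cite{ABM}. A positive isotropic subalgebra then gives a pluriclosed metric at once. A computation of Dolbeault cohomology shows that every Aeppli class arises in this way. For uniqueness, two Bochner formulas produce enough parallel objects on an arbitrary soliton to identify it with \eqref{eq:metric}.

Several ingredients come from earlier work. Deforming a bi-invariant metric by an endomorphism of $\ft$ is the current--current deformation of Wess--Zumino--Witten models \cite{HS,FR}. Solving \eqref{eq:sol} through a quadratic Lie algebra is the method of \v Severa--Valach \cite{SV}. We claim no novelty for \eqref{eq:metric} as a solution of the real system \eqref{eq:sol}. The description of pluriclosed metrics by isotropic subbundles is taken from \cite{Gua,Cav}. The use of a Hermitian--Einstein equation on the associated holomorphic bundle is due to Garcia-Fernandez--Jordan--Streets \cite{GJS}, whose work underlies the known case $S=0$. The small deformations of $J$ were described by Ishida--Kasuya \cite{IK}. We do not treat non-simply-connected groups, or the convergence of the flow to these solitons.

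\section{Preliminaries}

\subsection{Solitons}
Let $(M,J,g)$ be pluriclosed, with $\omega=g(J\cdot,\cdot)$ and $H=i\p\omega-i\db\omega$. Let $\nabla^\pm=\nabla\pm\frac12g^{-1}H$, so that $\nabla^+$ is the Bismut connection. In an orthonormal frame $e_1,\dots,e_{2n}$ set
$$\Lambda F=\tfrac12\sum F(e_j,Je_j),\qquad \kappa^\flat=\tfrac12\sum H(e_j,Je_j,\cdot),\qquad \rho^B=\tfrac12\sum g(R^+(\cdot,\cdot)e_j,Je_j).$$
Up to a sign convention, $\rho^B$ is the Bismut Ricci form. Given a function $f$, put $K=\kappa+J\nabla f$ and $\dv_f=\dv-df$. We identify vectors and $1$-forms through $g$. The pair symmetry between $R^+$ and $R^-$ and the contracted Bianchi identity \cite{IP} give
\begin{equation}\label{eq:IP}
\rho^B(y,z)=g\big((\Lambda R^-)y,z\big)=(\Ric^++\nabla^+df)(y,Jz)+g(\nabla^+_yK,z).
\end{equation}
For a $1$-form $A$ we have $dA(x,y)=(\nabla^+_xA)y-(\nabla_y^+A)x+H(x,y,A)$. Taking the trace,
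\begin{equation}\label{eq:trace}
\Lambda dA=A(K)-\dv_f(JA).
\end{equation}

The system \eqref{eq:sol} reads $\Ric^++\nabla^+df=0$, so it is equivalent to $\rho^B=\nabla^+K$. On a soliton $K$ is therefore Killing. It is also holomorphic, as is well known. Indeed, $\rho^B-d\kappa$ is minus the Chern--Ricci form and $d(J\nabla f)$ has type $(1,1)$, so $\nabla^-K=dK-\rho^B$ has type $(1,1)$. Hence $K$ preserves $H$ and, if $M$ is compact, $f$. Since $\cL_Ky=\nabla^-_Ky-\nabla^+_yK$, on a soliton we have
\begin{equation}\label{eq:HE}
\Lambda R^-=\nabla^-_K-\cL_K .
\end{equation}

\subsection{Courant algebroids}
We recall some standard facts \cite{GS,Gua,GJS}. For a closed $3$-form $H$, let $E_H$ be $TM\oplus T^*M$ with
$$\langle X+\alpha,Y+\beta\rangle=\tfrac12(\alpha(Y)+\beta(X)),\qquad [X+\alpha,Y+\beta]=[X,Y]+\cL_X\beta-\iota_Yd\alpha+\iota_Y\iota_XH .$$
The pairing is invariant under the bracket, $[e,e']+[e',e]=2d\langle e,e'\rangle$, and $[d\varphi,\cdot]=0$. A $2$-form $B$ gives an isomorphism $E_H\to E_{H+dB}$, $X+\alpha\mapsto X+\alpha-\iota_XB$.

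A metric defines the subbundles $V_\pm=\{X\pm gX\}\cong TM$. For sections $x$ of $V_+$ and $y$ of $V_-$,
\begin{equation}\label{eq:Hit}
\nabla^+_yx=[y,x]_+,\qquad\nabla^-_xy=[x,y]_- .
\end{equation}
If $g$ is Hermitian, the isotropic subbundle $\ell=\{X+gX:X\in T^{0,1}M\}$ is involutive if and only if $H=-d^c\omega$. In that case $\cQ=\ell^\perp/\ell\cong V_-\otimes\C$ is a holomorphic bundle with $\db_uq=[u,q]$. By \eqref{eq:Hit}, $\nabla^-$ is its Chern connection.

Now let $b$ be any invariant symmetric bilinear form on $\fg$, and let $H_b(x,y,z)=-b([x,y],z)$. The map $b\mapsto[H_b]$ is an isomorphism onto $H^3(G,\R)$, while $H^1(G,\R)=H^2(G,\R)=0$. On $\fd=\fg\oplus\fg$ let $Q=(-b)\oplus b$. For $u=(\xi,\eta)$ let $\vartheta_u=b(\xi,dx\,x^{-1})+b(\eta,x^{-1}dx)$. The map $a$ is a Lie algebra homomorphism, and we often write $u$ for $a(u)$. The Maurer--Cartan equations give
\begin{equation}\label{eq:MC}
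\iota_uH_b=d\vartheta_u,\qquad\cL_u\vartheta_v=\vartheta_{[u,v]},\qquad\vartheta_u(v)+\vartheta_v(u)=2Q(u,v).
\end{equation}
So, if $b$ is non-degenerate, $u\mapsto a(u)+\vartheta_u$ identifies $G\times\fd$ with $E_{H_b}$. On constant sections the pairing is $Q$ and the bracket is that of $\fd$.

\subsection{Complex structures on compact Lie groups}
Set $\fc=\fg_\C\oplus\ft_\C$, identify $\fn$ with $0\oplus\fn\subset\fd_\C$, and put $\fs=\fl\oplus\fn$. Roots and weights are real forms on $\ft$; thus $\tau\in\ft$ acts on a vector of weight $\lambda$ by $i\lambda(\tau)$. The group $G_\C\times T_\C$ acts on $Y=G_\C/\exp\fn$ by $(c,t)\cdot y=cyt^{-1}$, with fundamental fields $-a(u)$. By the Iwasawa decomposition, $Y=G\times\exp(i\ft)$. We use Kostant's convexity theorem \cite{Ko2}: $\pr(\Ad_G\tau)=\conv(W\tau)$ for $\tau\in\ft$. This set contains $0$ because $G$ is semisimple.

\begin{lem}\label{lem:cx}
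An abelian subalgebra $\fl\subset\fc$ of dimension $r/2$ is admissible if and only if $a(\fs)$ spans the $(0,1)$-bundle of an almost complex structure. In that case:
\begin{itemize}
\item[(a)] the inclusion $G\subset Y$ induces a biholomorphism $X_\fl\cong Y/\exp\fl$;
\item[(b)] if $\Ad_c\fl$ is also admissible, with $c\in G_\C$ acting on the first summand, then $X_\fl$ and $X_{\Ad_c\fl}$ are biholomorphic by a map homotopic to the identity;
\item[(c)] $S_0$ also satisfies \eqref{eq:adm}.
\end{itemize}
\end{lem}
\begin{proof}
Modulo $\fn\oplus\overline\fn$, the left translate of $a(\xi,\eta)_x$ is $\eta-\pr\Ad_x^{-1}\xi$. So $a(\fs)$ is complementary to its conjugate at $x$ exactly when
\begin{equation}\label{eq:iso}
\fl\to\ft,\qquad(\xi,\eta)\mapsto\imm\eta-\pr\Ad_x^{-1}\imm\xi
\end{equation}
is an isomorphism. Suppose this holds for all $x$. Then $\imm\eta\neq0$ on $\fl\setminus0$, since $0\in\pr\Ad_G\imm\xi$. Hence $\fl$ is a graph as in the introduction, and for graphs the condition is \eqref{eq:adm}.

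Let $\pi:Y\to\ft$ be the Iwasawa projection. At a point of $x\exp(i\ft)$, its differential along $\fl$ is \eqref{eq:iso} up to sign. So $u\mapsto\pi(\exp u\cdot y)$ has uniformly invertible differential, and it is a diffeomorphism $\fl\to\ft$ by Hadamard's theorem. Therefore $\fl\times G\to Y$ is a diffeomorphism. The differential of the holomorphic map $G_\C\to Y/\exp\fl$ has kernel $a(\fs)$, which proves (a). Left translation by $c$ on $Y$ gives (b).

Condition \eqref{eq:adm} says that $\tau\notin\pr\Ad_G(S\tau)$ for $\tau\neq0$. This convex $W$-invariant set contains $S_0\tau$, hence $\conv(WS_0\tau)$. This gives (c).
\end{proof}

\subsection{Dolbeault cohomology}
Let $X=X_\fl$, on which $T$ acts holomorphically from the right. The Dolbeault complex of $X$ is the Lie algebra complex $C^\bullet(\fs,\mathcal C^\infty(G))$. Let $\cA\subset T^*_\C G$ be the annihilator of $a(\fn)$, with $\fs$ acting on its sections by Lie derivatives. The method of the next lemma is that of \cite{IK}.

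\begin{lem}\label{lem:coh}
{\rm(a)} $H^{0,q}(X)=\bigwedge^q\fl^*$, represented by constant cochains.
{\rm(b)} $H^\bullet(\fs,\Gamma(\cA))=0$.
{\rm(c)} $X$ has no non-zero holomorphic $2$-forms.
{\rm(d)} $H^q(X,T^{1,0}X)^T=H^q(\fl,\fc/\fl)$. In particular, every $T$-invariant holomorphic vector field is $a(z)^{1,0}$ for some $z\in\fc$ centralizing $\fl$. If $S=0$, then $T$ acts trivially on $H^q(X,T^{1,0}X)$.
\end{lem}
\begin{proof}
Let $M$ be one of the modules $\bigwedge^j(\fg_\C/\fn)^*$ or $\fg_\C/\fn$. Then $C^\bullet(\fs,\mathcal C^\infty(G)\otimes M)$ is the Dolbeault complex of a holomorphic bundle on $X$. Its cohomology is finite dimensional, so it splits into $T$-weights $\lambda$. The part of weight $\lambda$ is the limit of the Hochschild--Serre spectral sequence
$$H^p\big(\fl,H^q(\fn,\mathcal C^\infty(G)\otimes M)_\lambda\big).$$
The inner group is the cohomology of a homogeneous bundle on the flag manifold $F=G/T$. An element $(\xi,\eta)\in\fl$ acts on it as $\xi+i\lambda(\eta)$. If $S=0$, the terms with $\lambda\neq0$ therefore vanish.

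We claim that they vanish for every $S$ when $M=\bigwedge^j(\fg_\C/\fn)^*$. The weights $\sigma$ of $M$ are sums of distinct positive roots. Let $\varrho$ be half the sum of all positive roots. By the Bott--Kostant theorem \cite{Bott,Ko1}, each constituent $V_\nu^*$ of the inner group satisfies $\nu+\varrho=w\lambda+w(\varrho-\sigma)$ for some $w\in W$ and some $\sigma$. Since $w(\varrho-\sigma)\le\varrho$, we get $\nu\le w\lambda$. So the weights $\nu'$ of $V_\nu$ lie in $\conv(W\lambda)$.

The joint eigenvalues of $\fl$ are $i(\lambda-\nu'\circ S_0)$, and the cohomology of $\fl$ vanishes unless one of them is zero. Writing $\nu'=\lambda\circ\pr\Ad_x$, this would give $\lambda\circ(1-\pr\Ad_xS_0)=0$. Then $\lambda=0$ by Lemma \ref{lem:cx}(c), which proves the claim.

It remains to treat weight zero. Part (a) follows from $H^\bullet(F,\mathcal O)=\C$. For (b), the bundle on $F$ is an extension of $\ft_\C^*\otimes\mathcal O$ by $\Omega^1_F$. The connecting map is the Chern class isomorphism $\ft^*_\C\to H^1(F,\Omega^1_F)$, and $\Omega^1_F$ has no other cohomology. So the bundle is acyclic.

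For (c), a holomorphic $2$-form is $T$-invariant by the claim. Its contractions with $a(0,\ft)$ are $\fs$-invariant sections of $\cA$, and vanish by (b). So it descends to $F$, where it is zero.

For (d), the bundle on $F$ given by $\fg_\C/\fn$ is an extension of $T^{1,0}F$ by $\ft_\C\otimes\mathcal O$. By \cite{Bott} its cohomology is $\fc$, in degree zero. On $X$, the quotient of the corresponding bundle by $\fl\otimes\mathcal O$ is $T^{1,0}X$. Since $\fl\cap(\fg_\C\oplus0)=0$, the submodule $\fl\subset\fc$ is a direct summand, and (d) follows.
\end{proof}

The following is due to Ishida--Kasuya \cite[Section 3]{IK}. We include a proof for our parametrization.

\begin{prop}\label{prop:kur}
Every complex structure on $G$ sufficiently close to a Samelson structure is biholomorphic to some $X_\fl$.
\end{prop}
\begin{proof}
For $S=0$ we have $H^q(X,T^{1,0}X)=\bigwedge^q\fl_0^*\otimes\fc'$, with $\fc'=\fg_\C\oplus\overline{\fl_0}$. For small $Z\in\fl_0^*\otimes\fc'$, the fields $a(u+Zu)$, $u\in0\oplus\fl_0$, together with $a(\fn)$, define an almost complex structure. The linear part of its Beltrami differential $\beta(Z)$ represents $Z\in H^1$. Its integrability tensor $N(Z)$ is linear in $[Z,Z]\in\bigwedge^2\fl_0^*\otimes\fg_\C$, with coefficients smooth in $Z$. At $Z=0$ these coefficients represent, up to a constant, the inclusion into $H^2$.

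By Kuranishi's gauge fixing \cite{Kur}, a nearby complex structure is isomorphic to one with Beltrami differential $\beta(Z)+\epsilon$, where $Z$ and $\epsilon$ are small and $\epsilon$ lies in the image of $\db^*$. Integrability reads
$$\db\epsilon+N(Z)=-[\beta(Z),\epsilon]-\tfrac12[\epsilon,\epsilon].$$
In H\"older norms, the left side is bounded below by a fixed multiple of $\|\epsilon\|_{1,\alpha}+|[Z,Z]|$. The right side is $O\big((|Z|+\|\epsilon\|_{1,\alpha})\|\epsilon\|_{1,\alpha}\big)$. Hence $\epsilon=0$ and $[Z,Z]=0$, and Lemma \ref{lem:cx} applies.
\end{proof}

\section{Pluriclosed deformations}

This section proves Theorem \ref{th:A}(i). The first lemma constructs the metrics, and the second puts an arbitrary pluriclosed metric in normal form.

\begin{lem}\label{lem:ex}
Let $b$ be a bi-invariant metric and $\fl\subset\fc$ an abelian subalgebra of dimension $r/2$. Suppose that $Q|_\fl=0$ and that $Q(u,\overline u)>0$ for $0\ne u\in\fl$. Then $\fl$ is admissible. Put $V_+=(\fs\oplus\overline\fs)\cap\fd$ and $V_-=V_+^\perp$. The formula
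$$g(a(x),a(x))=\pm Q(x,x),\qquad x\in V_\pm,$$
defines a pluriclosed metric $g_{\fl,b}$ on $X_\fl$, with $[H]=[H_b]$.
\end{lem}
\begin{proof}
The subalgebra $\fs$ is also isotropic and positive, so $V_+$ is positive definite of dimension $2n$. The kernel of $a$ at any point is isotropic, so $a$ maps $V_+$ isomorphically onto each tangent space. Thus $\fl$ is admissible.

In $E_{H_b}$, the subbundle $G\times V_+$ is the graph of $g+B$, for a metric $g$ and a real $2$-form $B$. The metric is Hermitian because $\fs$ is isotropic. Passing to $E_{H_b+dB}$ turns $G\times V_\pm$ into $\{X\pm gX\}$, and $G\times\fs$ into $\ell$. As $\fs$ is a subalgebra, $\ell$ is involutive. So $-d^c\omega=H_b+dB$, which is closed.
\end{proof}

\begin{lem}\label{lem:key}
Let $\omega$ be a pluriclosed metric on $X_\fl$, and let $b$ be the invariant symmetric form with $[H]=[H_b]$. Then $Q|_\fl=0$, and there is a complex $2$-form $B$ such that
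$$H_b+dB=H+i\,d\omega,\qquad\iota_uB=\vartheta_u\quad\text{for all }u\in\fs.$$
\end{lem}
\begin{proof}
Choose $B$ satisfying the first equation. For $u,v\in\fs$ put $\beta_u=\iota_uB-\vartheta_u$ and $\phi(u,v)=\beta_u(v)+Q(u,v)$. By \eqref{eq:MC}, $\phi$ is skew. The form $H+i\,d\omega=2i\p\omega$ has type $(2,1)$, so it is killed by $\iota_v\iota_u$. By Cartan's formulas and \eqref{eq:MC}, this says
\begin{equation}\label{eq:cocycle}
\cL_u\beta_v-\cL_v\beta_u-\beta_{[u,v]}+d\big(\phi(u,v)\big)=0.
\end{equation}
Evaluate \eqref{eq:cocycle} on a third element of $\fs$. Since $[\fs,\fs]\subset\fn$ and $Q(\fn,\fs)=0$, we obtain $\db\phi=0$. By Lemma \ref{lem:coh}(a), after adding an exact form to $B$ we may assume that $\phi$ is a constant in $\bigwedge^2\fl^*$.

Now $\beta_u(v)$ is constant, and zero for $v\in\fn$. So \eqref{eq:cocycle} says that $\beta$ is a $1$-cocycle of $\fs$ with values in $\Gamma(\cA)$. By Lemma \ref{lem:coh}(b), $\beta_u=\cL_u\gamma$ for some $\gamma\in\Gamma(\cA)$. Hence
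$$\beta_u(v)=a(u)\big(\gamma(v)\big)\qquad\text{for }u,v\in\fs.$$
The right side has mean zero for the Haar measure, so the constant $\beta_u(v)$ vanishes. Its symmetric part is $-Q(u,v)$, so $Q|_\fl=0$. Moreover, each function $\gamma(v)$ is holomorphic, hence constant. Therefore $\iota_ud\gamma=\cL_u\gamma=\beta_u$, and $B-d\gamma$ is the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(i)]
Recall that $S(\fl_0)\subset\ft_\C\oplus\fn$. Let $\fl_s=\{(S_0\eta,\eta):\eta\in\fl_0\}$. Since $b(S\eta,S\eta')=b(S_0\eta,S_0\eta')$ on $\fl_0$, the subalgebra $\fl$ is isotropic if and only if $\fl_s$ is. A bi-invariant metric is adapted exactly when $\fl_s$ is isotropic and positive.

\step{1}{Existence.}
Let $b$ be adapted, and take $\tau\in\ft$ on which all positive roots are positive. The isotropic subalgebras $\Ad_{\exp(it\tau)}\fl$ converge to $\fl_s$ as $t\to\infty$, so they are eventually positive. Lemmas \ref{lem:ex} and \ref{lem:cx}(b) give a pluriclosed metric on $X_\fl$ with $[H]=[H_b]$.

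\step{2}{The Aeppli class.}
Conversely, let $\omega$ be pluriclosed, and take $b$ and $B$ as in Lemma \ref{lem:key}. The form $\omega-\imm B$ is closed, hence exact. By \eqref{eq:MC},
\begin{equation}\label{eq:imB}
(\imm B)(u,\overline v)=-iQ(u,\overline v)\qquad\text{for }u,v\in\fs .
\end{equation}
Thus two pluriclosed metrics with the same $b$ differ by the $(1,1)$-part of an exact form, and so they have the same Aeppli class. In the other direction, metrics in the same Aeppli class have cohomologous torsion forms. It remains to show that $b$ is an adapted metric.

\step{3}{Positivity of $b-S_0^*b$.}
Let $0\neq\eta\in\fl_0$, and write $S\eta=S_0\eta+\nu$ with $\nu\in\fn$. At $x\in T$, the element $u=(S\eta,\eta+\Ad_x^{-1}\nu)\in\fs$ has $a(u)_x=Z_x$. Here $Z$ is the invariant vector field $\eta-S_0\eta$ on $T$, which is non-zero by \eqref{eq:adm}. Moreover,
$$Q(u,\overline u)=b(\eta,\overline\eta)-b(S_0\eta,S_0\overline\eta).$$
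An exact $2$-form evaluated on $(Z,\overline Z)$ has mean zero over $T$, and $\omega(Z,\overline Z)=-ig(Z,\overline Z)$. By \eqref{eq:imB}, $Q(u,\overline u)$ is the mean of $g(Z,\overline Z)$, so it is positive. Together with $Q|_\fl=0$, this shows that $b-S_0^*b$ is Hermitian and positive definite.

\step{4}{Positivity of $b$.}
Split $\fg$ into ideals $\fg_1\oplus\fg_2$, with $b>0$ on $\fg_1$ and $b\leq0$ on $\fg_2$, and suppose $\fg_2\neq0$. Let $S_2\in\End(\ft_2)$ be the corresponding diagonal block of $S_0$. For $0\ne\tau\in\ft_2$, Step 3 gives
$$-b(S_2\tau,S_2\tau)>-b(\tau,\tau)\geq0.$$
So $S_2$ is invertible, $-b$ is definite on $\ft_2$, and $|\det S_2|>1$.

On the other hand, $\tau\notin\conv(WS_0\tau)$, and this set contains $\conv(W_2S_2\tau)$. So $S_2$ satisfies \eqref{eq:adm} on the connected group $G_2$. Hence the numbers $d_w=\det(1-wS_2)$, $w\in W_2$, all have the same sign. Since $\bigwedge^j\ft_2$ has no $W_2$-invariants for $j>0$, expanding the determinant shows that the mean of $d_w$ is $1$ and the mean of $\det(w)\,d_w$ is $\pm\det S_2$. Thus $|\det S_2|\leq1$, a contradiction.
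\end{proof}

\section{Solitons and Bismut Hermitian--Einstein metrics}

We first compute the curvature of the metrics of Lemma \ref{lem:ex} in the diagonal case. We then show that they are the only solitons.

\begin{prop}\label{prop:sol}
Let $S=S_0$ and let $b$ be adapted. Then $g=g_{\fl,b}$ is given by \eqref{eq:metric} and is a soliton. It is BHE if and only if $S\zeta_b=0$, and Bismut flat if and only if $S=0$.
\end{prop}
\begin{proof}
Let $\fm=\ft^\perp\subset\fg$, let $\ft_+=\{(S\tau,\tau):\tau\in\ft\}$, and let $\ft_-$ be the $Q$-orthogonal complement of $\ft_+$ in $\ft\oplus\ft$. Then
$$V_+=\ft_+\oplus(0\oplus\fm),\qquad V_-=\ft_-\oplus(\fm\oplus0).$$
Solving $v=a(S\tau,\tau+m)_x$ for $\tau\in\ft$ and $m\in\fm$ gives \eqref{eq:metric}. It also shows that $e^{-f}dV_g$ is a Haar measure. So $\dv_fa(u)=0$ for all $u\in\fd$.

Let $e_j$ be an orthonormal basis of $V_+$, and apply \eqref{eq:trace} to $A=a(x)^\flat$ for $x\in V_+$. Since $A(a(e_j))$ is constant, we get $A(K)=-\frac12\sum A(a[e_j,Je_j])$. If $e+iJe\in\fn$ is a root vector for $\alpha$ with $|e|=1$, then $b(\tau,[e,Je])=-\alpha(\tau)$. Hence
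$$-\tfrac12\sum[e_j,Je_j]=(0,\zeta_b),\qquad K=a(0,\zeta_b).$$

By \eqref{eq:Hit}, the fields $a(\ft_\pm)$ are $\nabla^\pm$-parallel. Moreover $\nabla^+=d+\ad\mu$ in the constant frame of $V_+$, where $\mu$ is the $\ft$-valued $1$-form with $\mu(a(\xi,\eta))=\eta$ for $(\xi,\eta)\in V_-$. So $R^+=\ad d\mu$.

For $\tau\in\ft$, write $(0,\tau)=\tau_++\tau_-$ with $\tau_\pm\in\ft_\pm$. Then $b(\tau,\mu)=-a(\tau_-)^\flat$. Taking $\tau=\zeta=\zeta_b$, we find
$$\rho^B=-b(\zeta,d\mu)=d\,a(\zeta_-)^\flat=\nabla^+a(\zeta_-)=\nabla^+K.$$
The third equality holds because $a(\zeta_-)$ is $\nabla^-$-parallel, and the fourth because $a(\zeta_+)$ is $\nabla^+$-parallel. By \eqref{eq:IP}, $g$ is a soliton.

Finally, $a(\tau_-)^\flat$ has constant length, while every closed $1$-form on $G$ has a zero. So $b(\tau,d\mu)=0$ if and only if $\tau_-=0$, that is, $S\tau=0$. This gives the last two claims.
\end{proof}

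\begin{lem}\label{lem:boch}
On a compact soliton the following hold.
\begin{itemize}
\item[(a)] Every $K$-invariant holomorphic section of $\cQ$ or of $\End\cQ$ is $\nabla^-$-parallel.
\item[(b)] Every $K$-invariant $\db$-closed $(0,1)$-form that is orthogonal in $L^2(e^{-f}dV)$ to the $\db$-exact forms is $\nabla^+$-parallel.
\end{itemize}
\end{lem}
\begin{proof}
(a) Consider the elliptic operator $P=\Lambda i\p\db+\frac12JK$ on functions. For a section $s$ as in the statement, \eqref{eq:HE} gives $i\Lambda R^-s=i\nabla^-_Ks=\nabla^-_{JK}s$. The Bochner formula for the Chern connection becomes $P|s|^2=|\nabla^-s|^2$, and the maximum principle applies.

(b) Let $A$ be the real part of the form. Then $F=dA$ has type $(1,1)$ and $\dv_fA=\dv_fJA=0$. So $\Lambda F=A(K)$ by \eqref{eq:trace}. All integrals below are against $e^{-f}dV$. Since $\nabla^+A=\nabla A-\frac12\iota_AH$ and $\Ric+\nabla^2f=\frac14H^2$, the weighted Bochner formula gives
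\begin{align*}
\int|\nabla^+A|^2&=\int\big(|F|^2-\langle F,\iota_AH\rangle\big)=\int\sum_{j,k}F(e_j,e_k)(\nabla^+_{e_j}A)(e_k)\\
&=-\int\big((\dv^+F)(A)-F(\nabla f,A)\big),
\end{align*}
where $\dv^+F=\sum(\nabla^+_{e_j}F)(e_j,\cdot)$.

Now express $\sum_jdF(e_j,Je_j,z)=0$ in terms of $\nabla^+$. The torsion term $\sum H(z,e_j,e_k)F(e_k,Je_j)$ vanishes, because $F(\cdot,J\cdot)$ is symmetric. What remains is
$$(\dv^+F)(Jz)=z(\Lambda F)+F(\kappa,z).$$
Take $z=-JA$, and use $\iota_KF=-d(A(K))$. Then
$$(\dv^+F)(A)-F(\nabla f,A)=-(JA)(\Lambda F)-F(K,JA)=-(JA)\big(\Lambda F-A(K)\big)=0 .$$
Hence $\nabla^+A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(ii) and (iii)]
If $\fl$ is semisimple, it is $G_\C$-conjugate to $\fl_s$. So Lemma \ref{lem:cx} and Proposition \ref{prop:sol} give existence. Let now $g$ be any soliton on $X=X_\fl$, and let $b$ be its adapted metric. We show that $\fl$ is semisimple and that $(X,g)$ is holomorphically isometric to $(X_{\fl_s},g_{\fl_s,b})$. This proves (ii). Since compact BHE metrics are solitons, (iii) then follows from Proposition \ref{prop:sol}.

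\step{0}{Normalizations.}
The flow of $K$ has compact closure in the connected Lie group $\mathrm{Aut}^0(X)$, whose maximal compact tori are conjugate. After pulling $g$ back by an automorphism, we may assume that $K$ commutes with the right action of $T$.

With $B$ as in Lemma \ref{lem:key}, the map $u\mapsto a(u)+\vartheta_u-\iota_u(B-i\omega)$ identifies $G\times\fd_\C$ with $E_H\otimes\C$. It sends $G\times\fs$ to $\ell$. The real structure of $E_H$ need not be constant in this trivialization. We obtain
$$\cQ=G\times\fq,\qquad\fq=\fs^\perp/\fs=\fl^\perp/\fl,\qquad\db_u=a(u)+\ad_u\quad(u\in\fs),$$
where $\fl^\perp$ is taken in $\fc$, and $\fn$ acts trivially on $\fq$.

By Lemma \ref{lem:coh}(d), $K=a(z+\sigma)$, with $z\in\fc$ centralizing $\fl$ and $\sigma\in\Gamma(\ell)$. The operators $\cL_K$ and $[z+\sigma,\cdot]$ differ by contraction with a closed $2$-form. Both preserve $\ell$, so this form has type $(2,0)$. It vanishes by Lemma \ref{lem:coh}(c). Thus
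\begin{equation}\label{eq:LK}
\cL_K=[z+\sigma,\cdot].
\end{equation}
On $\cQ$ we have $[\sigma,\cdot]=\db_\sigma$. So, by Lemma \ref{lem:boch}(a), every constant section of $\cQ$ or $\End\cQ$ annihilated by $\ad\fl$ and $\ad z$ is parallel.

\step{1}{The subalgebra $\fl$ is semisimple.}
The endomorphisms $\ad_u$, $u\in\fl$, are parallel. Let $\fq'\subset\fq$ be a joint eigenspace. Then $G\times\fq'$ is parallel, so the orthogonal projection $\Pi$ onto it is holomorphic: $a(u)\Pi+[\ad_u,\Pi]=0$. The Haar average of $\Pi$ is therefore a projection onto $\fq'$ commuting with $\ad\fl$. Thus each joint eigenspace has an invariant complement, and $\fl$ acts diagonalizably on $\fq$.

Let $\nu$ be the nilpotent part of an element of $S(\fl_0)$. It acts trivially on $\fq$, so $[\nu,\fl^\perp]\subset\fl\cap(\fg_\C\oplus0)=0$. Since $\fl\to\ft_\C$ is injective, $\fl^\perp$ projects onto $\fg_\C$. Hence $\nu=0$.

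We may now assume $\fl=\fl_s$. Repeating Step 0 with the torus $T\times T$, we may also assume $z\in\ft_\C\oplus\ft_\C$.

\step{2}{A frame in which the metric of $\cQ$ is constant.}
Let $\chi_0:\fs\to\fl$ be the projection, viewed as an $\fl$-valued $(0,1)$-form. By \eqref{eq:LK}, $\cL_K\chi_0=\db(\chi_0(\sigma))$, so its class is $K$-invariant. Let $\chi=\chi_0+\db\psi$, with $\psi:G\to\fl$, be its harmonic representative for the measure $e^{-f}dV$. By uniqueness $\chi$ is $K$-invariant, so it is $\nabla^+$-parallel by Lemma \ref{lem:boch}(b). Its components are linearly independent by Lemma \ref{lem:coh}(a), hence independent at each point.

Write $\fq=\fq_0\oplus\bigoplus_\alpha\C e_\alpha$, where $\fq_0$ comes from $\ft_\C\oplus\ft_\C$ and the $e_\alpha$ are root vectors of the first summand. By Step 0, the constant sections in $\fq_0$ and the lines $G\times\C e_\alpha$ are parallel.

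We pass to the frame $q\mapsto e^{\ad\psi}q$. The section $s=e^{\ad\psi}e_\alpha$ satisfies $\db s=i\alpha(\chi)s$. Hence
$$\nabla^-s=(iA+\p\varphi)s,\qquad A=\alpha(\chi+\overline\chi),\qquad\varphi=\log|s|^2 .$$
Also $\cL_Ks=cs$, where $c$ is holomorphic because $\chi$ is $K$-invariant. So $c$ is constant. We have $\Lambda dA=A(K)$ as in Lemma \ref{lem:boch}(b), so \eqref{eq:HE} becomes
$$\Lambda\db\p\varphi-\p\varphi(K)=-c.$$
Multiplying by $-i$ and taking real parts shows that $P\varphi$ is constant. By the maximum principle, $\varphi$ is constant. Thus, in the new frame,
\begin{equation}\label{eq:conn}
\nabla^-=d+\ad(\chi+\overline\chi).
\end{equation}

Any component $\phi$ of a parallel section of $\cQ$, or of its Hermitian metric, satisfies $d\phi=iA'\phi$ for a $\nabla^+$-parallel $1$-form $A'$. If $\phi\not\equiv0$, then $\phi$ has no zeros and $A'$ is closed. So $A'$ has a zero, and it vanishes identically. Therefore parallel sections and the Hermitian metric are constant in the new frame. The bilinear pairing is constant too, and hence so is the real structure of $\cQ\cong V_-\otimes\C$.

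Let $\fq_\R\subset\fq$ be the resulting real form. For $q\in\fq_\R$, let $y_q$ be the real section of $V_-$ congruent to $e^{\ad\psi}q$ modulo $\ell$. Let $\ft_+=\{u+\overline u:u\in\fl\}$. By \eqref{eq:conn}, $\ad\ft_+$ preserves $\fq_\R$ and annihilates the parallel sections.

\step{3}{Parallel sections from the torus.}
For $h\in\ft_\C\oplus\ft_\C$, let $v_h$ be the section of $V_+\otimes\C$ dual to the $(0,1)$-form $Q(h,\chi)$. It is $\nabla^+$-parallel and $K$-invariant. By the definition of $\chi$,
$$q_h=v_h-h-2\,d\big(Q(h,\psi)\big)$$
is a section of $\ell^\perp$. We claim that it defines a parallel section of $\cQ$.

Let $u,u'\in\Gamma(\ell)$ and $y\in\Gamma(V_-)$. The properties of the bracket and \eqref{eq:Hit} give
$$\langle[v_h,u],y\rangle=\langle u,\nabla^+_yv_h\rangle=0,\qquad\langle[v_h,u],u'\rangle=-\big(\db Q(h,\chi)\big)(u,u')=0 .$$
So $[v_h,\cdot]$ preserves $\Gamma(\ell)$, and so does $[h,\cdot]$. Hence $[u,q_h]=-[q_h,u]\in\Gamma(\ell)$, which means that $q_h$ is holomorphic.

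By \eqref{eq:LK}, $\cL_Kh\equiv2d\langle\sigma,h\rangle$ modulo $\ell$. So $\cL_Kq_h$ is congruent modulo $\ell$ to the differential of a function. It lies in $\ell^\perp$, so this function is holomorphic, hence constant. Thus $q_h$ is $K$-invariant in $\cQ$, and Lemma \ref{lem:boch}(a) proves the claim.

\step{4}{A homogeneous slice.}
Define $\Psi:G\to Y$ by $\Psi(x)=\exp(-\psi(x))\cdot x$. It is a section of $Y\to X$, and we let $\Sigma$ be its image. Regard $y_q$ as a function $G\to\fs^\perp$. Differentiating the action gives
$$d\Psi\big(a(y_q)\big)=a(\hat q),\qquad\hat q=e^{-\ad\psi}y_q+d\psi\big(a(y_q)\big).$$
The function $\hat q$ is congruent to $q$ modulo $\fs$. Since $y_q\perp v_h$, we also have
\begin{equation}\label{eq:lift}
Q(\hat q,h)=\big\langle y_q,\,h+2\,dQ(h,\psi)\big\rangle=-\langle y_q,q_h\rangle .
\end{equation}
This is constant by Steps 2 and 3. The elements $h$ separate the points of $\fl$. So, modulo $\fn$, $\hat q$ is a constant element of $\fl^\perp\subset\fc$.

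These elements form a real subspace $U\subset\fl^\perp$ of dimension $2n$. The vector fields $a(U)$ on $Y$ are tangent to $\Sigma$ and span its tangent bundle. The metric, transported to $\Sigma$, is
\begin{equation}\label{eq:gU}
g(a(\hat q),a(\hat q))=-Q(\hat q,\hat q).
\end{equation}
The space $U$ is the lift of $\fq_\R$ determined by \eqref{eq:lift}. Since $\ad\ft_+$ preserves $\fq_\R$ and annihilates $h$ and $q_h$, it preserves $U$.

\step{5}{Moving the slice to $G$.}
Let $\Gamma\subset G_\C\times T_\C$ be the closed subgroup preserving $\Sigma$. Its Lie algebra contains $U$, so it is transitive on $\Sigma$. We show that $\Gamma$ is compact.

The map $\Psi$ is homotopic to the inclusion, so $\Sigma\to Y/\exp(i\ft)=G$ has degree one. Hence $Y=\Sigma\exp(i\ft)$. Let $v$ be a highest weight vector of a fundamental representation $V_\lambda$. For $\gamma=(c,t)\in\Gamma$, the function $|(\gamma\cdot y)v|/|yv|$ on $Y$ is invariant under $\exp(i\ft)$. It is therefore at most $\max_\Sigma|yv|/\min_\Sigma|yv|$. The vectors $yv$ span $V_\lambda$, so the operators $t^{-\lambda}c$ are uniformly bounded. As $\Gamma$ is a group and $\det c=1$, this forces $|t^\lambda|=1$ and bounds $c$. So $\Gamma$ is compact.

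Hence some $c\in G_\C$ conjugates $\Gamma$ into $G\times T$. Left translation by $c$, followed by a right translation in $\exp(i\ft)$, carries $\Sigma$ into $G$, and therefore onto $G$. It induces a biholomorphism $X\to X_{\fl'}$, where $\fl'=\Ad_c\fl$.

By \eqref{eq:gU}, the space $U'=\Ad_cU\subset\fg\oplus\ft$ is negative definite of dimension $2n$. Its orthogonal complement in $\fg\oplus\ft$ is positive definite of dimension $r$, and has $\fl'$ in its complexification. So $\fl'$ satisfies the hypotheses of Lemma \ref{lem:ex}, with $V_-=U'$. By \eqref{eq:gU}, the metric is $g_{\fl',b}$.

Finally, $U'$ projects onto $\fg$ and is normalized by $\Ad_c\ft_+$. An element of $\fg_\C$ that normalizes $\fg$ lies in $\fg$, so $\Ad_c\ft_+$ is an abelian subalgebra of $\fg\oplus\ft$. After a left translation by $G$ it lies in $\ft\oplus\ft$, and then $\fl'\subset\ft_\C\oplus\ft_\C$. Tuples in $\ft_\C$ that are $G_\C$-conjugate are $W$-conjugate, so one more left translation gives $\fl'=\fl$. Left translations by $G$ carry the metrics of Lemma \ref{lem:ex} to one another. Thus $g$ is the pull-back of $g_{\fl,b}$ by a biholomorphism.
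\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By \cite{WYZ,Pit}, $g=b$ is bi-invariant, and $J$ is the Samelson structure of a $b$-isotropic subspace $\fl_0$. Part (i) is Proposition \ref{prop:kur}.

For (ii), let $\|S\|<1$ and put
$$\fl(S)=\big\{(S\eta,\eta):\eta\in(1-S^\top S)^{-1/2}\fl_0\big\}.$$
This subalgebra is isotropic and positive. Let $J_S$ be its complex structure and $g_S=g_{\fl(S),b}$. Proposition \ref{prop:sol} gives the statements about $g_S$. Every left-invariant complex structure on a compact simply-connected group is a Samelson structure \cite{Pit}. By Theorem \ref{th:A}, all solitons on such a manifold are Bismut flat. So $J_S$ is not biholomorphic to one when $S\neq0$.

For (iii), the invariant forms that make $\fl(S)$ isotropic form a line when $S=0$. By semicontinuity the same holds for small $S$. Suppose that $(G,J_S)=X_1\times X_2$, with factors of positive dimension. Restricting $g_S$ gives pluriclosed metrics $\omega_1,\omega_2$ on the factors, with torsions $H_1,H_2$.

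By Theorem \ref{th:A}(i), the classes $t_1[H_1]+t_2[H_2]$ with $t_1,t_2>0$ are all proportional. So one of the two classes vanishes, say $[H_2]=0$. Then $\omega_1+\omega_2$ and $\omega_1+2\omega_2$ have the same Aeppli class. Hence $\omega_2$ is the $(1,1)$-part of an exact real form on $X_2$. Such a form is symplectic, which is impossible on a compact manifold.

Products of copies of $SU(2)^2$, $SU(3)$ and $Sp(2)$ realize every complex dimension $n\geq3$. A generic $b$-orthogonal complex structure on $\ft$ preserves no non-trivial proper sum of the tori of the simple factors. It therefore satisfies the hypothesis of (iii). Any small $S\neq0$ with $S\zeta_b=0$ gives the last assertion.
\end{proof}

\begin{thebibliography}{BCFM}
\bibitem[ABM]{ABM} A. Alekseev, H. Bursztyn, E. Meinrenken, {\em Pure spinors on Lie groups}, Ast\'erisque 327 (2009).
\bibitem[ABLS]{ABLS} V. Apostolov, G. Barbaro, K.-H. Lee, J. Streets, {\em Rigidity results for non-K\"ahler Calabi--Yau geometries on threefolds}, Math. Ann. (2025).
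\bibitem[ALL]{ALL} V. Apostolov, A. Lahdili, K.-H. Lee, {\em Pluriclosed 3-folds with vanishing Bismut Ricci form: general theory in the quasi-regular case}, arXiv:2601.04937.
\bibitem[ALLR]{ALLR} V. Apostolov, A. Lahdili, K.-H. Lee, F. Rochon, preprint on a gluing construction for $Z$-extremal K\"ahler metrics (2026), as cited in \cite{PR,BCFM}.
\bibitem[Bar]{Bar} G. Barbaro, {\em Pluriclosed deformations of Bismut flat metrics}, arXiv:2609.35313.
\bibitem[Bot]{Bott} R. Bott, {\em Homogeneous vector bundles}, Ann. of Math. 66 (1957).
\bibitem[BCFM]{BCFM} B. Brienza, M. K. Crisafio, A. Fino, D. Martelli, {\em Spinorial geometry of Bismut--Hermitian--Einstein manifolds}, arXiv:2611.17195.
\bibitem[Cav]{Cav} G. R. Cavalcanti, {\em Hodge theory of SKT manifolds}, Adv. Math. 374 (2020).
\bibitem[FR]{FR} S. F\"orste, D. Roggenkamp, {\em Current-current deformations of conformal field theories, and WZW models}, arXiv:hep-th/0304234.
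\bibitem[GJS]{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, {\em Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math. Pures Appl. 177 (2023).
\bibitem[GS]{GS} M. Garcia-Fernandez, J. Streets, {\em Generalized Ricci flow}, University Lecture Series 76, AMS, 2021.
\bibitem[Gua]{Gua} M. Gualtieri, {\em Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014).
\bibitem[HS]{HS} S. F. Hassan, A. Sen, {\em Marginal deformations of WZNW and coset models from $O(d,d)$ transformation}, arXiv:hep-th/9210121.
\bibitem[IK]{IK} H. Ishida, H. Kasuya, {\em Non-invariant deformations of left-invariant complex structures on compact Lie groups}, Forum Math. 34 (2022), arXiv:2004.02523.
\bibitem[IP]{IP} S. Ivanov, G. Papadopoulos, {\em Vanishing theorems and string backgrounds}, Classical Quantum Gravity 18 (2001).
\bibitem[Ko1]{Ko1} B. Kostant, {\em Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
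\bibitem[Ko2]{Ko2} B. Kostant, {\em On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem[Kur]{Kur} M. Kuranishi, {\em New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.
\bibitem[LMN]{LMN} J.-J. Loeb, M. Manjar\'in, M. Nicolau, {\em Complex and CR-structures on compact Lie groups associated to abelian actions}, Ann. Global Anal. Geom. 32 (2007).
\bibitem[Pit]{Pit} H. Pittie, {\em The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. 98 (1988).
\bibitem[PR]{PR} F. Podest\`a, A. Raffero, {\em New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group}, arXiv:2610.37102.
\bibitem[\v SV]{SV} P. \v Severa, F. Valach, {\em Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Comm. Math. Phys. 375 (2020).
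\bibitem[Str]{Str} J. Streets, {\em Classification of solitons for pluriclosed flow on complex surfaces}, arXiv:1802.00170.
\bibitem[SU]{SU} J. Streets, Y. Ustinovskiy, {\em Classification of generalized K\"ahler--Ricci solitons on complex surfaces}, arXiv:1907.03819.
\bibitem[WYZ]{WYZ} Q. Wang, B. Yang, F. Zheng, {\em On Bismut flat manifolds}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem[ZZ]{ZZ} J. Zhang, K. Zhou, {\em On compact steady pluriclosed soliton surfaces}, arXiv:2608.30638.
\end{thebibliography}

\end{document}
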